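\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{convention}[theorem]{Convention}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\wed}{wed}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}
\title[Neighborly toric manifolds]{Wedge operations and neighborly projective toric manifolds of large Picard number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A toric manifold is $k$-neighborly if any $k$ rays of its fan span a cone. We construct $k$-neighborly projective toric manifolds of Picard number $p$ in dimension $O(k\min\{\sqrt p,\,k\log p\})$. For fixed $k\ge2$, this order of growth is optimal among all toric manifolds. For $p\le k^2$, it is optimal among the spheres built by joins, wedges, and stellar subdivisions. As an application, we find all pairs of Betti numbers $(b_2,b_4)$ of toric manifolds whose dimension exceeds a constant multiple of $\log b_2$.
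\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

By a \emph{toric manifold} we mean a smooth complete complex toric variety, and its dimension is the complex one. The cones of its fan form a simplicial sphere $K$, and one says that the manifold is \emph{over} $K$. If the dimension is $n$ and the fan has $m$ rays, then the Picard number is $p=m-n$. A basic problem in the classification of toric manifolds is to find what smoothness imposes on $K$. For face numbers, this amounts to asking which Betti numbers toric manifolds can have. Without smoothness, the answer for projective simplicial fans is the $g$-theorem \cite{BL81,Sta80}.

The extreme case of the problem is neighborliness. We call $K$, or a toric manifold over $K$, \emph{$k$-neighborly} if every set of at most $k$ vertices is a face. Equivalently, any $k$ invariant prime divisors have a common point. The Betti numbers of such a manifold are
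\[
    b_{2i}=\binom{p+i-1}{i}\qquad(0\le i\le k),
\]
which is as large as possible because the cohomology is generated in degree two.

Smoothness is known to work against neighborliness. Davis and Januszkiewicz \cite[1.22]{DJ91} observed, by reduction modulo $2$, that $2$-neighborliness forces $m<2^n$. Gretenkort, Kleinschmidt, and Sturmfels \cite{GKS90} excluded the cyclic polytopes with $n\ge 4$ and $p\ge3$, and conjectured the same for all $\lfloor n/2\rfloor$-neighborly polytopes. Counterexamples with $p=4$ were found by Choi, Jang, and Vall\'ee \cite{CJV25}. See also \cite{BM22} for quasitoric examples.

There are two standard sources of $k$-neighborly toric manifolds of arbitrary Picard number. One is the product $(\CP^k)^p$, together with its twisted versions. The other is the wedge operation, which produces for instance the projective toric manifolds over wedged polygons classified by Choi and Park \cite{CP17}. In the product the dimension is $kp$, and wedging every vertex of a given sphere $k$ times costs even more. This leaves an exponential gap between these constructions and the bound $m<2^n$. Our first theorem shows that exponential growth does occur.

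\begin{theorem}\label{thm:main}
Let $k\ge1$ and $p\ge2$. For every integer
\[
    n\ \ge\ \min\bigl\{\,8(k+1)\sqrt p,\ \ 6(k+1)^2\lceil\log_2p\rceil\,\bigr\},
\]
there is a $k$-neighborly projective toric manifold of dimension $n$ and Picard number $p$.
\end{theorem}

Hence, for each fixed $k\ge2$, the largest Picard number of a $k$-neighborly toric manifold of dimension $n$ is $2^{\Theta(n)}$.

Our examples are blow-ups of a projective space followed by wedges. The centers are chosen from a cover-free family of sets. Such families, and their construction from codes, are due to Kautz and Singleton \cite{KS64}; see also Erd\H os, Frankl, and F\"uredi \cite{EFF85}.

The square root in Theorem~\ref{thm:main} cannot be improved by any other use of the same operations. Let $\B$ be the class of spheres obtained from boundaries of simplices by joins, wedges, and stellar subdivisions, applied in any order. These operations correspond to products, canonical extensions, and equivariant blow-ups. The class $\B$ contains all wedged polygons and, by \cite{Bat91}, the spheres of all projective toric manifolds of Picard number at most three.

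\begin{theorem}\label{thm:optimal}
Let $K\in\B$ be a $k$-neighborly $(n-1)$-sphere with $m=n+p$ vertices, where $k\ge 1$. Then
\[
    m\ge (k+1)\sqrt p\qquad\text{and}\qquad n\ge\frac{k+1}{4}\min\{2\sqrt p,\,k\}.
\]
\end{theorem}

Thus the least dimension within $\B$ is $\Theta(k\sqrt p)$ whenever $p\le k^2$. The two theorems also exhibit a threshold near $k=\sqrt n$. If $2\sqrt n\le k\le n$, the largest Picard number within $\B$ is $\Theta(n^2/k^2)$. If $k\le n^{1/2-\epsilon}$ and $n$ is large, it is at least $2^{cn^{2\epsilon}}$ for an absolute constant $c>0$.

A modification of the construction settles the problem of Betti numbers in degrees at most four, as soon as the dimension is logarithmic in $b_2$.

\begin{theorem}\label{thm:betti}
Let $p\ge2$ and $n\ge54\lceil\log_2p\rceil+1$. For an integer $b$, there is a toric manifold of dimension $n$ with $b_2=p$ and $b_4=b$ if and only if
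\[
    p\le b\le\binom{p+1}{2}.
\]
In that case the manifold can be chosen projective.
\end{theorem}

These are exactly the inequalities of the $g$-theorem. The condition on $n$ is optimal up to the constant, since the top value of $b$ requires $p<2^n$. The analogous statement for $b_6$ is false; see Remark~\ref{rem:b6}.

We stress that we do not prove Theorem~\ref{thm:optimal} for all toric manifolds. Outside $\B$ we have only the weaker Proposition~\ref{prop:mod2}, so the optimal dependence on $k$ remains undetermined in general.

\begin{question}
Does every $k$-neighborly projective toric manifold with $m$ rays and Picard number $p$ satisfy $m\ge(k+1)\sqrt p$?
\end{question}

Section~\ref{sec:prelim} recalls the operations and the obstruction modulo $2$. Theorems~\ref{thm:main}, \ref{thm:optimal}, and~\ref{thm:betti} are proved in Sections~\ref{sec:construction}, \ref{sec:optimal}, and~\ref{sec:betti}, respectively.

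\section{Stellar subdivisions and wedges}\label{sec:prelim}

In this section we fix notation and collect the known facts that we use.

\begin{convention}
A simplicial complex $K$ is given together with a finite ground set $V$. An element $v\in V$ with $\{v\}\notin K$ is allowed and is called a \emph{ghost}. All our complexes are pure. If the facets have $n$ elements, we put $\Pic K=|V|-n$. For a nonempty set $\sigma$, we write $\partial\sigma$ for the complex of proper subsets of $\sigma$, with ground set $\sigma$. In particular, the join with $\partial\{v\}$ adds a ghost. The link $\lk_K\tau$ of a face $\tau$ has ground set $V\setminus\tau$, so that
\[
    \Pic\lk_K\tau=\Pic K.
\]
Ghosts will occur only in Section~\ref{sec:optimal}.
\end{convention}

Let $\sigma$ be a nonempty face of $K$. The \emph{stellar subdivision} $S_\sigma K$ has ground set $V\cup\{u\}$, where $u$ is a new vertex. For $\tau\subseteq V$, it is defined by
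\begin{equation}\label{eq:stellar}
\begin{aligned}
    \tau\in S_\sigma K&\iff \sigma\not\subseteq\tau\ \text{ and }\ \tau\in K,\\
    \tau\cup\{u\}\in S_\sigma K&\iff \sigma\not\subseteq\tau\ \text{ and }\ \tau\cup\sigma\in K.
\end{aligned}
\end{equation}
It preserves the dimension and increases $\Pic$ by one. If $M$ is a projective toric manifold over $K$ and $|\sigma|\ge2$, then the blow-up of $M$ along the invariant submanifold of $\sigma$ is a projective toric manifold over $S_\sigma K$.

The \emph{wedge} $\wed_vK$ is obtained by replacing $v$ with two elements $v_1,v_2$, both in the ground set and in each minimal non-face containing $v$. It increases the dimension by one and preserves $\Pic$. If there is a projective toric manifold over $K$, then there is one over $\wed_vK$, namely its canonical extension \cite{Ewa86}; see also \cite{BBCG15,CP17}. By repeated wedges we can replace every vertex with $w$ copies. This multiplies both $|V|$ and the size of every minimal non-face by $w$.

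The following is the argument of \cite[1.22]{DJ91}, written for general $k$.

\begin{proposition}\label{prop:mod2}
If a $k$-neighborly toric manifold has dimension $n$ and $m$ rays, then $\binom{m}{\lfloor k/2\rfloor}\le2^n$.
\end{proposition}
\begin{proof}
Any $k$ primitive ray generators extend to a basis of $\Z^n$, so they are linearly independent modulo $2$. Therefore distinct sets of $\lfloor k/2\rfloor$ generators have distinct sums in $(\Z/2)^n$.
\end{proof}

\section{The Construction: a proof of Theorem~\ref{thm:main}}\label{sec:construction}

Let $V$ be a set with $N$ elements and put $\sigma_0=V$. We call a sequence $\sigma_1,\dotsc,\sigma_r$ of subsets of $V$ \emph{admissible} if each has at least two elements and
\[
    \sigma_j\not\subseteq\sigma_t\qquad\text{for }0\le j<t\le r.
\]
Put $K_0=\partial V$ and $K_t=S_{\sigma_t}K_{t-1}$, and denote the new vertex of $K_t$ by $u_t$. For $T\subseteq\{1,\dotsc,r\}$, write $u_T=\{u_t\mid t\in T\}$.

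\begin{lemma}\label{lem:faces}
For an admissible sequence, $K_r$ is well defined, and there is a projective toric manifold over $K_r$ of dimension $N-1$ and Picard number $r+1$. For $I\subseteq V$, the set $I\cup u_T$ is a non-face of $K_r$ if and only if
\begin{equation}\label{eq:cover}
    \sigma_j\ \subseteq\ I\cup\bigcup_{t\in T,\ t>j}\sigma_t\qquad\text{for some }0\le j\le r.
\end{equation}
\end{lemma}
\begin{proof}
We use induction on $r$. For $r=0$ the manifold is $\CP^{N-1}$ and the only non-face is $V$. Let $r\ge 1$. By admissibility and the criterion for $K_{r-1}$, the set $\sigma_r$ is a face of $K_{r-1}$. Hence $K_r$ is defined, and a blow-up gives the manifold.

By \eqref{eq:stellar}, the set $I\cup u_T$ is a non-face if $\sigma_r\subseteq I$. This is \eqref{eq:cover} for $j=r$. Suppose that $\sigma_r\not\subseteq I$. If $r\notin T$, then $I\cup u_T$ is a non-face of $K_r$ exactly when it is a non-face of $K_{r-1}$. If $r\in T$, it is a non-face exactly when $(I\cup\sigma_r)\cup u_{T\setminus\{r\}}$ is a non-face of $K_{r-1}$. In both cases, the criterion for $K_{r-1}$ reads as \eqref{eq:cover} with $j<r$.
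\end{proof}

\begin{proposition}\label{prop:design}
Let $d\ge1$ and $2\le\ell<N$. Suppose that $\sigma_1,\dotsc,\sigma_r$ are distinct $\ell$-element subsets of $V$, any two of which share at most $d$ elements. Then the sequence is admissible, and every non-face of $K_r$ has at least $\min\{\ell/d,\,N/\ell\}$ elements.
\end{proposition}
\begin{proof}
Admissibility is clear. Let $I\cup u_T$ be a non-face and take $j$ as in \eqref{eq:cover}. If $j\ge1$, then
\[
    \ell\le|I|+d|T|\le d(|I|+|T|).
\]
If $j=0$, then $N\le|I|+\ell|T|\le\ell(|I|+|T|)$.
\end{proof}

\begin{example}
The seven lines of the Fano plane have $N=7$, $\ell=3$, and $d=1$. They give a $2$-neighborly blow-up of $\CP^6$ with $14$ rays and Picard number $8$. The product $(\CP^2)^3$ has Picard number $3$.
\end{example}

To apply the proposition, we follow \cite{KS64}. Take $V=A\times Q$ with $|A|=\ell$ and $|Q|=q$, and let the sets $\sigma_t$ be graphs of functions $A\to Q$. Then $N/\ell=q$, and the number of points shared by two graphs is the number of places where the functions agree. The next lemma is the usual greedy bound for codes.

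\begin{lemma}\label{lem:code}
Let $k,d\ge 1$, $\ell=d(k+1)$, and $q=6(k+1)$. There are at least $2^d$ functions $A\to Q$, any two of which agree in fewer than $d$ places.
\end{lemma}
\begin{proof}
The number of functions agreeing with a given one in at least $d$ places is at most
\[
    \binom{\ell}{d}q^{\ell-d}\le\Bigl(\frac{e\ell}{dq}\Bigr)^dq^\ell=\Bigl(\frac e6\Bigr)^dq^\ell\le2^{-d}q^\ell.
\]
Take a maximal family with the required property. Each of the $q^\ell$ functions agrees with some member in at least $d$ places, so there are at least $2^d$ members.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A wedge raises the dimension by one and preserves both the Picard number and $k$-neighborliness. It is therefore enough to give, for each of the two bounds, one example whose dimension does not exceed that bound.

For the second bound, put $d=\lceil\log_2p\rceil$ and take the graphs of $p-1$ functions from Lemma~\ref{lem:code}. By Proposition~\ref{prop:design}, every non-face of $K_{p-1}$ has at least $k+1$ elements. The Picard number is $p$, and the dimension is $\ell q-1=6(k+1)^2d-1$.

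For the first bound, let $q$ be a power of $2$ with $\sqrt p\le q<2\sqrt p$, and put $\ell=\min\{q,k+1\}\ge2$. Let $Q$ be the field with $q$ elements and let $A\subseteq Q$ have $\ell$ elements. The $q^2$ functions $x\mapsto ax+b$ on $A$ pairwise agree in at most one place. Take the graphs of $p-1$ of them. By Proposition~\ref{prop:design}, every non-face of $K_{p-1}$ has at least $\ell$ elements.

If $q\ge k+1$, then $K_{p-1}$ is already $k$-neighborly, and the dimension is $(k+1)q-1<2(k+1)\sqrt p$. If $q<k+1$, we replace every vertex with
\[
    w=\Bigl\lceil\frac{k+1}{q}\Bigr\rceil\le\frac{2(k+1)}{q}
\]
copies. Now every non-face has at least $wq\ge k+1$ elements, and the Picard number is still $p$. The number of vertices, and hence the dimension, is at most
\[
    w(q^2+p-1)\le2wq^2\le4(k+1)q<8(k+1)\sqrt p.\qedhere
\]
\end{proof}

\section{The Optimality: a proof of Theorem~\ref{thm:optimal}}\label{sec:optimal}

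For the induction we have to admit ghosts and put weights on the vertices.

\begin{definition}
The class $\B$ is the smallest isomorphism-closed class of complexes that contains $\partial\sigma$ for every nonempty finite set $\sigma$ and is closed under joins, wedges at elements of the ground set, and stellar subdivisions at nonempty faces.
\end{definition}

Every member of $\B$ is either some $\partial\sigma$ or arises by one of these operations from members with smaller ground sets. All inductions in this section are on the size of the ground set.

\begin{lemma}\label{lem:link}
If $K\in\B$ and $\tau\in K$, then $\lk_K\tau\in\B$.
\end{lemma}
\begin{proof}
A link is an iterated link of vertices, and taking the link of a vertex shrinks the ground set. So in the induction step it suffices to treat $\tau=\{x\}$. The claim is clear when $K$ is the boundary of a simplex or a join.

Let $K=\wed_vL$. Then $\lk_Kx$ is isomorphic to $L$ if $x\in\{v_1,v_2\}$, and it is $\wed_v\lk_Lx$ otherwise.

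Let $K=S_\sigma L$, with new vertex $u$. From \eqref{eq:stellar} we read off
\[
\lk_Kx=
\begin{cases}
    \partial\sigma*\lk_L\sigma,&\text{if }x=u;\\
    S_{\sigma\setminus\{x\}}\lk_Lx,&\text{if }x\in\sigma;\\
    S_\sigma\lk_Lx,&\text{if }x\notin\sigma\cup\{u\}\text{ and }\sigma\cup\{x\}\in L;\\
    \partial\{u\}*\lk_Lx,&\text{otherwise.}
\end{cases}
\]
In the second case $\sigma\ne\{x\}$, because $\{x\}\in K$. All links in $L$ belong to $\B$ by induction, and hence so does $\lk_Kx$.
\end{proof}

The next proposition is the key fact. At the last stellar subdivision we have two options. If the new vertex is heavy, we undo the subdivision. If it is light, we pass to the link of the center. The second step is analogous to deleting a large member of a cover-free family, as in \cite{Fur96}. For a function $J$ on $V$ and $\tau\subseteq V$, we write $J(\tau)=\sum_{v\in\tau}J(v)$.

\begin{proposition}\label{prop:weight}
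Let $K\in\B$ have ground set $V$, let $J$ be a positive real function on $V$, and let $\theta>0$. If $J(\tau)\ge\theta$ for every non-face $\tau$, then
\[
    \Pic K\le\bigl(J(V)/\theta\bigr)^2.
\]
\end{proposition}
\begin{proof}
After scaling, we may assume that $\theta=1$. If $K=\partial V$, then $\Pic K=1$ and $J(V)\ge1$. If $K$ is a join, each factor satisfies the hypothesis. Both $\Pic$ and the total weight are additive, so the claim follows from $a^2+b^2\le(a+b)^2$ for $a,b\ge0$. If $K=\wed_vL$, we give $v$ the weight $J(v_1)+J(v_2)$ and apply the induction hypothesis to $L$.

It remains to consider $K=S_\sigma L$, with new vertex $u$. Put
\[
    p=\Pic K,\qquad w=J(u),\qquad y=J(V)-w.
\]
Since $\sigma$ is a non-face of $K$, we have $y\ge J(\sigma)\ge1$.

First, suppose that $w\ge1/(2y)$. Every non-face of $L$ is a non-face of $K$, so induction gives $p-1\le y^2$. Therefore
\[
    p\le y^2+2yw\le(y+w)^2.
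\]

Next, suppose that $w<1/(2y)$. The complex $\lk_L\sigma$ belongs to $\B$ by Lemma~\ref{lem:link}. It satisfies $\Pic\lk_L\sigma=p-1$, and its total weight is $y-J(\sigma)\le y-1$. If $\tau$ is one of its non-faces, then $\tau\cup\sigma\notin L$, so $\tau\cup\{u\}\notin K$ by \eqref{eq:stellar}. Hence $J(\tau)\ge1-w>0$. Induction gives
\[
    p-1\le\Bigl(\frac{y-1}{1-w}\Bigr)^2\le\frac{4y^2(y-1)^2}{(2y-1)^2}\le y^2-1.
\]
The last inequality holds because $y\ge1$ and
\[
    (y+1)(2y-1)^2-4y^2(y-1)=4y^2-3y+1>0.
\]
Thus $p\le y^2\le(y+w)^2$ in this case as well.
\end{proof}

We also need a version that controls the dimension when the Picard number is large.

\begin{lemma}\label{lem:dimension}
In Proposition~\ref{prop:weight}, assume that $J$ takes integer values. Then for every integer $s$ with $0\le s\le\Pic K$,
\[
    J(V)-\Pic K\ge\theta\sqrt s-s.
\]
\end{lemma}
\begin{proof}
The case $s=0$ follows from $J(V)\ge|V|\ge\Pic K$, and the case $s=\Pic K$ is Proposition~\ref{prop:weight}. This covers boundaries of simplices. Assume that $0<s<\Pic K$.

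A wedge is treated by adding the two weights, as before. If $K=S_\sigma L$, then $s\le\Pic L$ and
\[
    J(V)-\Pic K\ge J(V\setminus\{u\})-\Pic L,
\]
so induction applies to $L$. If $K=L_1*L_2$, write $s=s_1+s_2$ with integers $0\le s_i\le\Pic L_i$. We add the inequalities for $L_1$ and $L_2$ and use $\sqrt{s_1}+\sqrt{s_2}\ge\sqrt s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
Take $J=1$ and $\theta=k+1$. Proposition~\ref{prop:weight} gives $m\ge(k+1)\sqrt p$. Next, put $s=\min\{p,\lfloor(k+1)^2/4\rfloor\}$, so that
\[
    \min\{\sqrt p,\,k/2\}\le\sqrt s\le(k+1)/2.
\]
By Lemma~\ref{lem:dimension},
\[
    n=m-p\ge\sqrt s\,(k+1-\sqrt s)\ge\frac{k+1}{2}\min\{\sqrt p,\,k/2\}.\qedhere
\]
\end{proof}

\section{The Betti numbers: a proof of Theorem~\ref{thm:betti}}\label{sec:betti}

The even Betti numbers of a toric manifold over $K$ form the $h$-vector of $K$ \cite[Section~5.2]{Ful93}. In particular, if $K$ has exactly $\nu$ non-faces with two elements, then
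\begin{equation}\label{eq:b4}
    b_2=p,\qquad b_4=\binom{p+1}{2}-\nu.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:betti}]
The upper bound on $b_4$ follows from \eqref{eq:b4}. The lower bound is Barnette's inequality $h_2\ge h_1$ for simplicial spheres of dimension at least two \cite{Bar73}.

Conversely, put $g=b-p$, so that $0\le g\le\binom p2$. In dimension at least three, the blow-up at a fixed point increases both $b_2$ and $b_4$ by one. It is therefore enough to find a projective toric manifold of dimension $n$ with $b_2\le p$ and $b_4-b_2=g$. If $g=0$, take $\CP^n$. Otherwise, let $r\ge1$ be the least integer with $g\le\binom{r+1}2$, and put $\nu=\binom{r+1}2-g$. Then $r+1\le p$ and $0\le\nu\le r-1$.

Let $d=\lceil\log_2p\rceil$. Lemma~\ref{lem:code} with $k=2$ gives a set $W$ with $54d$ elements and subsets $\tau_2,\dotsc,\tau_r$ of size $3d$, any two of which share at most $d$ elements. Add two elements to form $V=W\cup\{\alpha,\beta\}$, and define
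\[
    \sigma_1=W,\qquad
    \sigma_t=\begin{cases}
        \tau_t\cup\{\alpha,\beta\},&\text{if }2\le t\le\nu+1;\\
        \tau_t,&\text{if }\nu+1<t\le r.
    \end{cases}
\]
This sequence is admissible. We determine the non-faces $I\cup u_T$ of $K_r$ with $|I|+|T|\le2$ from \eqref{eq:cover}.

The index $j$ cannot be at least $2$, since at most $2d$ of the $3d$ elements of $\tau_j$ are covered. It cannot be $1$, since at most $6d$ elements of $W$ are covered. So $j=0$, and the same count forces $1\in T$. The one remaining vertex has to cover both $\alpha$ and $\beta$. Hence the non-faces in question are exactly the $\nu$ pairs $\{u_1,u_t\}$ with $2\le t\le\nu+1$.

The projective toric manifold over $K_r$ has dimension $54d+1$ and Picard number $r+1$. Wedges at $\alpha$ and its copies raise the dimension to $n$ without changing the non-faces with two elements. By \eqref{eq:b4}, the resulting manifold satisfies
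\[
    b_4-b_2=\binom{r+2}2-\nu-(r+1)=g.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:b6}
The $g$-theorem allows $(b_2,b_4,b_6)=(3,6,6)$ in every dimension $n\ge6$, but no projective toric manifold of such a dimension has these Betti numbers. Indeed, its sphere would have no minimal non-face of size two and exactly four of size three. By \cite{Bat91}, a projective toric manifold of Picard number three has either three or five minimal non-faces. In the latter case their sizes are $j_i+j_{i+1}$ for $i\in\Z/5$, where the $j_i$ are positive integers with sum $n+3$. Up to rotation, the only possibility is $(j_i)=(2,1,2,1,2)$, which gives $n=5$.
\end{remark}

\end{document}
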